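\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\db}{\bar\partial}

\begin{document}
\title{On the genus term in Vojta's conjecture:\\ counterexamples on the unit disc}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Vojta's conjectures, second main theorem, Hasse-Schmidt differentials.}

\begin{abstract}
Vojta's general conjecture predicts that the coefficient of the discriminant, or genus, in his height inequality is independent of $\epsilon$. We prove that the corresponding statement for holomorphic maps from the unit disc is false in every dimension at least two, whatever the coefficient and the exceptional set. On an explicit surface the coefficient must be at least a constant times $1/\epsilon$. It is also unbounded for the blow-up of an abelian surface at a point, and for six or more lines tangent to a conic. We deduce a vanishing theorem for Hasse-Schmidt differentials of all orders.
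\end{abstract}

\maketitle

\section{Introduction}

Vojta's dictionary \cite{Voj87} predicts that one height inequality governs number fields, function fields and holomorphic curves. Let $X/\C$ be a smooth projective variety, $D$ a strict normal crossings divisor and $A$ an ample divisor. For a morphism $\phi\colon C\to X$ from a smooth projective curve, the inequality takes the form
\begin{equation}\label{alg}
h_{K_X+D}(\phi)\leq N^{(1)}(D,\phi)+\epsilon\, h_A(\phi)+\kappa\max\{0,2g(C)-2\},
\end{equation}
and it is expected whenever $\phi(C)$ is not contained in a proper Zariski-closed set depending on $\epsilon>0$. The last term plays the role of the discriminant. An essential feature of Vojta's general conjecture is that its coefficient $\kappa$ does not depend on $\epsilon$: it is $\dim X$ in \cite{Voj87} and $1$ in \cite{Voj98}. Using Shimura curves, Autissier, Chambert-Loir and Gasbarri \cite{ACG12} showed that in general one needs $\kappa\geq\dim X$ in \eqref{alg}.

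A coefficient independent of $\epsilon$ is available when $X$ is a curve, even for moving targets \cite{Yam04}, and for hyperplanes in $\PP^n$ with truncation at level $n$ \cite{Wan96,Nog97}. The inequalities with truncation one that Garcia-Fritz \cite{GF22} obtains from a differential $\omega$ also have a fixed coefficient, namely the degree of $\omega$, although their main term is in general smaller than $h_{K_X+D}$. In contrast, methods that reach the main term by means of auxiliary polynomials, such as the gcd estimate of Corvaja and Zannier \cite{CZ08}, give a coefficient that tends to infinity as $\epsilon\to0$. One would like to know whether this is only a defect of the methods.

In this work we show that for holomorphic maps from the unit disc $\D$ the loss is real. There the role of $2g-2$ is played by
$$\lambda(r)=\log\frac1{1-r},$$
because the characteristic function of $K_C$ along the universal covering $\D\to C$ is $\lambda(r)+O(1)$. Thus the translation of \eqref{alg} is the following statement. We give it in a weak form, where $\kappa$ may depend on the pair and only one sequence of radii is required.

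\begin{conjecture}[Disc form of Vojta's general conjecture]\label{conj}
Given $X$, $D$ and $A$, there is a constant $\kappa$ with the following property. For every $\epsilon>0$ there is a proper Zariski-closed set $Z_\epsilon\subseteq X$ such that every holomorphic map $f\colon\D\to X$ with $f(\D)\not\subseteq Z_\epsilon$ satisfies
\begin{equation}\label{disc}
T_{K_X+D}(f,r)\leq N^{(1)}(D,f,r)+\epsilon\,T_A(f,r)+\kappa\,\lambda(r)+o(\lambda(r))
\end{equation}
along some sequence $r\to1$.
\end{conjecture}

For $X=\PP^1$ this is Nevanlinna's second main theorem on the disc. Ru and Sibony \cite{RS20} give the analogous statement for hyperplanes in $\PP^n$ with truncation at level $n$.

We disprove Conjecture \ref{conj}. Our maps are \emph{nondegenerate}, meaning that their jets of every order are Zariski dense (Definition \ref{nondeg}). Hence the conjecture cannot be repaired by excluding the solutions of a differential equation either.

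\begin{theorem}[Main Theorem]\label{main}
Let $E=\C/\mathbb{Z}[i]$, let $X$ be the blow-up of $E\times\PP^1$ at $(0,0)$, $(0,\infty)$ and $(1/2,1)$, and let $D$ be the strict transform of $E\times\{0,\infty\}$. Let $A$ be ample on $X$. There are constants $c,C>0$ such that for every sufficiently large $R$ there is a nondegenerate holomorphic map $f\colon\D\to X\setminus D$ with
\begin{equation}\label{growth}
T_{K_X+D}(f,r)\geq cR\,\lambda(r)-O(1),\qquad T_A(f,r)\leq CR^2\lambda(r)+O(1).
\end{equation}
Consequently, there is $c'>0$ such that for every sufficiently small $\epsilon>0$ some nondegenerate map $f\colon\D\to X\setminus D$ satisfies
$$T_{K_X+D}(f,r)\geq \epsilon\,T_A(f,r)+\frac{c'}{\epsilon}\,\lambda(r)\qquad\text{for all $r$ close to $1$.}$$
\end{theorem}

Since $f$ omits $D$, the conjecture fails even without truncation. Adding a general very ample divisor to $D$ gives a counterexample of log general type, by the first main theorem. Taking the product with $E^{n-2}$, and using bounded functions with generic Taylor coefficients as the new coordinates, gives counterexamples in every dimension $n\geq2$. The excess in \eqref{growth} is at least of the order of $\sqrt{T_A\lambda}$, which may be compared with the square root in the lower bound of Stewart and Tijdeman \cite{ST86} for the $abc$ conjecture.

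Theorem \ref{main} has an algebraic consequence. Write $(HS^m_X(\log D))_d$ for the sheaf of logarithmic Hasse-Schmidt differentials of order $m$ and degree $d$.

\begin{corollary}\label{vanish}
Let $X,D,A$ be as in Theorem \ref{main}. There is a constant $C'$ such that for all positive integers $m,d,a,\ell$ with $\ell^2>C'a(a+d)$ we have
$$H^0\big(X,\mathcal{O}(aA-\ell(K_X+D))\otimes(HS^m_X(\log D))_d\big)=\{0\}.$$
\end{corollary}

In the method of $\omega$-integral curves, a section of this sheaf leads to a height inequality with $\epsilon=a/\ell$ and $\kappa=d/\ell$. The corollary gives $\kappa\geq1/(C'\epsilon)-\epsilon$, no matter how large the order $m$ is.

A second and simpler construction shows that the failure already occurs in two classical situations.

\begin{theorem}\label{ab}
Let $X$ be the blow-up of an abelian surface at a point and let $A$ be ample on $X$. There is $c>0$ such that for every sufficiently small $\epsilon>0$ some nondegenerate map $f\colon\D\to X$ satisfies
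$$T_{K_X}(f,r)\geq\epsilon\,T_A(f,r)+c\log(1/\epsilon)\,\lambda(r)\qquad\text{for all $r$ close to $1$.}$$
\end{theorem}

\begin{theorem}\label{lines}
Let $q\geq6$ and let $L_1,\ldots,L_q\subseteq\PP^2$ be distinct lines tangent to a smooth conic. There is $c>0$ such that for every sufficiently small $\epsilon>0$ some nondegenerate map $f\colon\D\to\PP^2$ satisfies
$$(q-3-\epsilon)\,T_{\mathcal{O}(1)}(f,r)\geq\sum_{j=1}^qN^{(1)}(L_j,f,r)+c\log(1/\epsilon)\,\lambda(r)\qquad\text{for all $r$ close to $1$.}$$
\end{theorem}

Theorem \ref{ab} concerns the gcd problem, in Silverman's interpretation \cite{Sil05}. The lines in Theorem \ref{lines} are in general position. They are the quadratic families of \cite{GF22}, where a symmetric differential of degree two gives, for algebraic curves, the main term $q-4$ with $\kappa=2$. On the disc, passing from $q-4$ to the conjectural $q-3-\epsilon$ forces $\kappa$ to be unbounded.

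Let us be clear about what is not proved here. Vojta's own statements do not include the disc, and our maps are transcendental, so we do not decide \eqref{alg} for algebraic curves. We show that a proof of \eqref{alg} with fixed $\kappa$ cannot apply to discs, as proofs by curvature and by jet differentials do. We prove no matching upper bound for $\kappa$. Our results also leave untouched the conjecture for entire curves, which has no genus term. That conjecture was recently proved for surfaces by Guo, Hou and Xie \cite{GHX26b}; see \cite{GHX26a} for an account of the announced work of OpenAI on Vojta's conjecture. We do not use these results.

The idea behind Theorem \ref{main} is as follows. We fix a map $\varphi\colon\D\to E$ of area about $R^2$ per unit of hyperbolic area. We then look for a meromorphic function $u$, with simple zeros and poles lying in $\varphi^{-1}(0)$, which equals $1$ at about $R$ points of $\varphi^{-1}(1/2)$ per unit of area. This problem is overdetermined. We solve it up to a $\db$-error supported near a large circle. Each time the circle is moved outwards the error is multiplied by a constant, and each time we compensate by a discrete choice of zeros and poles. In the limit the error leaves the disc. This feedback is modelled on sigma-delta quantization \cite{DD03}, and the $\db$-estimate is the one from the corona theorem.

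The manuscript is organized as follows. Section \ref{s2} contains preliminaries. In Section \ref{s3} we study a flat metric on the disc, and in Section \ref{s4} we prove the two lemmas that reduce and move the error. Theorem \ref{main} and Corollary \ref{vanish} are proved in Section \ref{s5}, Theorem \ref{ab} in Section \ref{s6}, and Theorem \ref{lines} in Section \ref{s7}.

\section{Definitions and preliminaries}\label{s2}

\subsection{Characteristic and counting functions}

For a holomorphic map $f\colon\D\to X$ and a divisor $L$, with a smooth metric on $\mathcal{O}(L)$, we put
$$T_L(f,r)=\int_0^r\frac{dt}{t}\int_{|z|<t}f^*c_1(L).$$
For a discrete set $\Sigma\subseteq\D$ we put $N(\Sigma,r)=\sum_{\sigma\in\Sigma,\ 0<|\sigma|<r}\log(r/|\sigma|)$. If $L$ is effective and does not contain $f(\D)$, then $N(L,f,r)$ and $N^{(1)}(L,f,r)$ are the counting functions of $f^*L$ with and without multiplicities. The first main theorem says that $T_L(f,r)$ is the sum of $N(L,f,r)$ and a nonnegative proximity function, up to $O(1)$; see \cite{NW14}. Terms $O(1)$ are bounded as $r\to1$ and may depend on $f$. In particular, if $H$ is big, then
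\begin{equation}\label{compare}
T_L(f,r)\leq k\,T_H(f,r)+O(1)
\end{equation}
for every Zariski dense $f$, where $k$ is any integer such that $kH-L$ is linearly equivalent to an effective divisor.

\subsection{Nondegenerate maps}

\begin{definition}\label{nondeg}
A holomorphic map $f\colon\D\to X$ is \emph{nondegenerate} if, for every $m\geq0$, the $m$-jets of $f$ are Zariski dense in the space of $m$-jets of $X$.
\end{definition}

Equivalently, $f$ is Zariski dense and the pullback of a transcendence basis of $\C(X)$ is differentially independent over $\C$. In this case no nonzero Hasse-Schmidt differential pulls back to zero. We use the following form of a classical observation of Ritt and Gourin \cite{RG27}.

\begin{lemma}\label{generic}
Let $n=\dim X$, let $\gamma_1,\ldots,\gamma_n$ be rational $1$-forms on $X$ that are regular at $f(0)$, and write $f^*\gamma_i=y_i\,dz$. Let $F_i$ be the subfield of $\C$ generated by the Taylor coefficients at $0$ of $y_1,\ldots,y_i$, with $F_0=\mathbb{Q}$. If each $F_i/F_{i-1}$ has infinite transcendence degree, then $f$ is nondegenerate.
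\end{lemma}

\begin{proof}
Suppose that $y_1,\ldots,y_i$ are differentially dependent over $\C$, with $i$ minimal. Then $y=y_i$ satisfies $P(y,y',\ldots,y^{(m)})=0$ for a nonzero polynomial $P$ over $F[[z]]$, where $F\subseteq\C$ is finitely generated over $F_{i-1}$. Take $P$ of minimal degree, so that one of its partial derivatives does not vanish at $y$. Apply an $F$-derivation $\delta$ of $\C$ to all Taylor coefficients. We find that $\delta y$ solves the linearization of $P$ at $y$, a nonzero linear equation of order at most $m$. But $m+1$ of the coefficients of $y$ are algebraically independent over $F$, so the series $\delta y$ span a space of dimension greater than $m$. This is a contradiction.

Hence $y_1,\ldots,y_n$ are differentially independent. They lie in the differential field generated by $f^*\C(Y)$, where $Y$ is the Zariski closure of $f(\D)$. This field is algebraic over the differential field generated by the pullback of a transcendence basis of $\C(Y)$. So that basis has $n$ elements, and their pullbacks are differentially independent.
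\end{proof}

\subsection{Two results from function theory}

The first is Theorem VIII.1.1 of \cite{Gar07}, combined with the invariant description of Carleson measures in Lemma VI.3.3 there. We write $dS$ for area measure.

\begin{theorem}\label{carleson}
Let $H$ be a smooth function with compact support in $\D$. There is a function $b$, smooth on $\D$ and continuous on $\overline{\D}$, with $\partial b/\partial\bar\zeta=H$ and
$$\sup_{\partial\D}|b|\leq C\sup_{a\in\D}\int_\D\frac{1-|a|^2}{|1-\bar a\zeta|^2}\,|H(\zeta)|\,dS(\zeta),$$
where $C$ is an absolute constant.
\end{theorem}

The second is a special case of the logarithmic derivative estimates of \cite{CGH03}. It is needed only for Corollary \ref{vanish}.

\begin{theorem}\label{logder}
Let $y\neq0$ be meromorphic on $\D$ with characteristic $O(\lambda(r))$ as $r\to 1$, and let $j\geq1$. Then $|y^{(j)}(z)/y(z)|\leq(1-|z|)^{-3j}$ whenever $|z|$ lies outside a set of finite measure for $dr/(1-r)$.
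\end{theorem}

\section{Properties of a flat metric on the disc}\label{s3}

\subsection{The distance function}

Fix a compact Riemann surface of genus two with a holomorphic $1$-form having simple zeros. Let $\alpha$ be the pullback of this form to the universal cover $\D$, and let $Z$ be the zero set of $\alpha$. We arrange that $0\notin Z$, and we rescale $\alpha$ so that distinct points of $Z\cup\{0\}$ are at distance at least $3$ for the metric $|\alpha|$. Fix a holomorphic function $\psi$ on $\D$ with $|\psi|\leq1$, whose Taylor coefficients are algebraically independent over the field generated by those of $\alpha/dz$. For a large real number $R$, define $w\colon\D\to\C$ by
$$dw=R\,e^{\psi}\alpha,\qquad w(0)=0.$$
The Taylor coefficients of $dw/dz$ generate a field of infinite transcendence degree. By compactness of the surface, there is $C_0$ independent of $R$ with
\begin{equation}\label{hyp}
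|dw|\leq C_0R\,\frac{2|dz|}{1-|z|^2}.
\end{equation}

In Sections \ref{s3} to \ref{s5}, the distance $d(\cdot,\cdot)$, the balls $B(y,t)$, areas, gradients and the Laplacian $\Delta$ refer to the metric $|dw|$, unless we say otherwise. The norm of a form $h\,d\bar w$ is $|h|$. Distinct points of $Z\cup\{0\}$ are at distance at least $R$.

This metric is complete and flat, with cone angle $4\pi$ at the points of $Z$. By the Cartan-Hadamard theorem it is CAT(0); see \cite[Chapters II.4 and II.5]{BH99}. Thus local geodesics are the unique shortest paths between their endpoints, balls are convex and simply connected, and the function
$$\varrho(z)=d(0,z)$$
is convex along geodesics. A ball disjoint from $Z$ is mapped isometrically by $w$ onto a Euclidean disc. For $p\in Z$, the ball $B(p,R)$ is a ball about the vertex of a Euclidean cone of angle $4\pi$.

\begin{lemma}\label{sub}
The function $\varrho$ is subharmonic, and $\Delta e^\varrho\geq e^\varrho$ in the sense of distributions. For each $p\in Z$ there is a Euclidean disc $Q_p\subseteq B(p,R/2)\setminus B(p,R/8)$ of radius $R/8$ on which $\Delta\varrho\geq1/R$.
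\end{lemma}

\begin{proof}
Away from $Z$ the function $\varrho$ is locally a convex function of $w$, so it is subharmonic. Being continuous, it is subharmonic across $Z$. It is Lipschitz with $|\nabla\varrho|=1$ almost everywhere, hence $\Delta e^\varrho=e^\varrho(\Delta\varrho+1)\geq e^\varrho$.

Consider the ray from $p$ making angle $2\pi$ on both sides with the geodesic $[p,0]$. Let $Q_p$ be centred on this ray, at distance $R/4$ from $p$. For $z\in Q_p$ both angles between $[p,0]$ and $[p,z]$ exceed $\pi$, so the union of these segments is a geodesic. Therefore $\varrho(z)=\varrho(p)+d(p,z)$ and $\Delta\varrho(z)=1/d(p,z)\geq1/R$.
\end{proof}

\subsection{The interpolation set}

Write $\Lambda=\mathbb{Z}[i]$. Let $n_0$ be a positive integer, which will be chosen in Section \ref{s5} independently of $R$, and define
$$\varphi\colon\D\to E,\qquad\varphi=n_0w\bmod\Lambda.$$
Put $t_0=\sqrt{2R}$. Every Euclidean disc of radius $1$ meets $\varphi^{-1}(1/2)$. So for $R$ large we can choose in each $Q_p$ at least $c_1R$ points $\sigma\in\varphi^{-1}(1/2)$ such that the discs $B(\sigma,t_0)$ are disjoint and contained in $Q_p$. Here $c_1>0$ is absolute. Let $\Sigma$ be the set of all these points, and note that $0\notin\Sigma$.

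\begin{lemma}\label{count}
There is $c>0$, independent of $R$, such that $N(\Sigma,r)\geq cR\,\lambda(r)-O(1)$.
\end{lemma}

\begin{proof}
The set $Z$ is invariant under a cocompact Fuchsian group. Hence for $t$ close to $1$ it has at least a constant times $1/(1-t)$ points in $\{|z|<t\}$. The disc $Q_p$ lies within $|\alpha|$-distance $2$ of $p$, and so within a hyperbolic distance of $p$ that is independent of $p$ and $R$. Thus $\Sigma$ has at least $cR/(1-t)$ points in $\{|z|<t\}$ for $t$ close to $1$. We integrate against $dt/t$.
\end{proof}

For $\sigma\in\Sigma$, let $v_\sigma$ be zero outside $B(\sigma,t_0)$, and on this disc let
$$v_\sigma=\log\frac{d(\sigma,\cdot)}{t_0}+\frac12\left(1-\frac{d(\sigma,\cdot)^2}{t_0^2}\right).$$
Then $v_\sigma\leq0$, the function $v_\sigma$ is $C^1$ away from $\sigma$, and $\Delta v_\sigma=2\pi\delta_\sigma-R^{-1}\mathbf{1}_{B(\sigma,t_0)}$. From Lemma \ref{sub} we obtain
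\begin{equation}\label{poles}
\Delta\Big(\varrho+\sum_{\sigma\in\Sigma'}v_\sigma\Big)\geq2\pi\sum_{\sigma\in\Sigma'}\delta_\sigma\qquad\text{for every }\Sigma'\subseteq\Sigma.
\end{equation}

\subsection{Layers and cutoff functions}

We take $R$ so large that distinct points of $Z\cup\Sigma$ are at distance at least $100$. For $j\geq1$ define
\begin{align*}
K_j&=\{z:|\varrho(z)-100j|\leq30,\ d(z,Z\cup\Sigma)\geq10\},\\
K_j^+&=\{z:|\varrho(z)-100j|\leq33,\ d(z,Z\cup\Sigma)\geq7\},\\
\Omega_j&=\{z:\varrho(z)<100j+150\}.
\end{align*}
The sets $K_j^+$ are compact and pairwise disjoint.

\begin{lemma}\label{cutoff}
There is a smooth function $\chi_j\colon\D\to[0,1]$, equal to $1$ where $\varrho\leq100j-30$ and to $0$ where $\varrho\geq100j+30$, such that $\db\chi_j$ is supported in $K_j$ and $|\db\chi_j|\leq1$.
\end{lemma}

\begin{proof}
Let $\tau$ be the function on $[0,22]$ which is $0$ on $[0,11]$ and then increases linearly to $1$. On each ball $B(p,22)$ with $p\in Z\cup\Sigma$, replace $\varrho$ by $\varrho(p)+\tau(d(p,\cdot))(\varrho-\varrho(p))$. The resulting function is $3$-Lipschitz, differs from $\varrho$ by at most $22$, and is constant on each $B(p,11)$. Compose it with the piecewise linear function that decreases from $1$ to $0$ on $[100j-1,100j+1]$. The result has gradient at most $3/2$, supported in a compact subset of the interior of $K_j$. A slight smoothing gives $\chi_j$ with $|\nabla\chi_j|\leq2$.
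\end{proof}

\section{Reducing and moving a $\db$-error}\label{s4}

This section contains the two technical tools of the proof. What matters is that their constants are independent of $j$ and $R$.

\begin{definition}
A function $U$ on $\D$ is \emph{admissible} if it is locally of the form $U_0e^{s}$, with $U_0\neq0$ meromorphic and $s$ smooth. We write $\db\log U$ for the smooth $(0,1)$-form given locally by $\db s$.
\end{definition}

The first lemma reduces an error by introducing zeros and poles.

\begin{lemma}\label{quant}
For every $\eta>0$ there are $n_0$ and $C_\eta$, depending only on $\eta$, with the following property. Let $\theta$ be a smooth $(0,1)$-form supported in $K_j$ with $|\theta|\leq1$. Then there is an admissible function $U$ such that
\begin{enumerate}
\item $U=1$ outside $K_j^+$;
\item the zeros and poles of $U$ are simple and lie in $\varphi^{-1}(0)$;
\item $|\theta+\db\log U|\leq\eta$;
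\item $\log|U|\leq C_\eta\big(1+\log^+(1/\mathrm{dist}(n_0w,\Lambda))\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\theta=h\,d\bar w$. Let $0<a\leq1/4$ and let $n_0\geq a^{-3}$. Tile $\C$ by squares of side $a$, and let $Q$ range over the components of their preimages under $w$ that meet $K_j$. Each $Q$ is a Euclidean square. We use $w$ as a coordinate on the ball of radius $3$ about its centre $x$, and we put
$$I=\frac1\pi\int_Qh\,dS,\qquad \Gamma_Q(w)=\frac1\pi\int_Q\frac{h(\xi)}{w-\xi}\,dS(\xi).$$
Then $|I|\leq a^2/\pi$, the function $\Gamma_Q$ is continuous and bounded by an absolute constant, and $\db\Gamma_Q=\mathbf{1}_Q\theta$. Choose $p,q\in n_0^{-1}\Lambda$ with $|p-x|\leq1/n_0$ and $|q-p-I|\leq1/n_0$. Both points lie in the interior of $Q$. On the annulus $1\leq|w-x|\leq2$ we have
$$H_Q:=\log\frac{w-p}{w-q}-\Gamma_Q=\frac{q-p-I}{w-x}+O(a^3)=O(a^3),$$
with absolute implied constants.

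Fix a smooth function $\beta\colon[0,3]\to[0,1]$ which is $1$ near $[0,1]$ and $0$ near $[2,3]$, and put $\beta_Q=\beta(|w-x|)$. Define $U_Q=\frac{w-p}{w-q}e^{-\Gamma_Q}$ on $B(x,1)$, $U_Q=e^{\beta_QH_Q}$ on the annulus, and $U_Q=1$ elsewhere. Let $U=\prod_QU_Q$. Locally $U=U_0e^s$ with $U_0$ meromorphic, $s$ continuous, and
$$\db s=-\theta+\sum_QH_Q\,\db\beta_Q.$$
The right hand side is smooth. Hence so is $s$, and $U$ is admissible. A given point lies in $O(a^{-2})$ of the balls $B(x,2)$, so the sum is $O(a)$. This gives (3) for $a$ small in terms of $\eta$, and the same count gives (4). Property (1) is clear, and (2) holds because the squares have disjoint interiors.
\end{proof}

The second lemma will let us move an error outwards without changing the values on $\Sigma$.

\begin{lemma}\label{solve}
There is an absolute constant $C_1$, in particular independent of $n_0$, such that for every $j\geq1$:
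\begin{enumerate}
\item for each smooth $(0,1)$-form $\theta$ supported in $K_j^+$ there is a smooth function $b$ on $\Omega_j$ with $\db b=\theta$ and $\sup|b|\leq C_1\sup|\theta|$;
\item there is a holomorphic function $B_j$ on $\Omega_j$ with zero set $\Sigma\cap\Omega_j$, such that $|B_j|\leq1$ on $\Omega_j$ and $|B_j|\geq1/C_1$ on $K_j^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof $C$ denotes absolute constants. For $z\in\Omega_j$ let $\zeta_z\colon\Omega_j\to\D$ be a Riemann map with $\zeta_z(z)=0$, and let $G_z=-\log|\zeta_z|$ be the Green function. The function $\exp(\varrho-100j-150)$ is subharmonic and lies between $0$ and $1$ on $\Omega_j$. By Lemma \ref{sub} its Laplacian is at least $e^{-190}$ on $Y=\{|\varrho-100j|\leq40\}$. The Riesz representation formula gives
\begin{equation}\label{green}
\int_YG_z\,dS\leq C\qquad\text{for all }z\in\Omega_j.
\end{equation}

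Let $y\in K_j^+$. If $d(y,z)\geq1$, then $G_z$ is positive and harmonic on the Euclidean disc $B(y,1)\subseteq Y$. By the mean value property and Harnack's inequality,
\begin{equation}\label{far}
G_z(y)\leq C\quad\text{and}\quad|\nabla G_z(y)|\leq2G_z(y).
\end{equation}
If $d(y,z)<1$, then $G_z-\log(3/d(z,\cdot))$ is nonnegative and harmonic on $B(z,3)\supseteq B(y,1)$, so $|\nabla G_z(y)|\leq2G_z(y)+1/d(y,z)$. Integrating these bounds and using \eqref{green}, we obtain
\begin{equation}\label{grad}
\int_{K_j^+}\left|\frac{1}{\zeta_z}\frac{d\zeta_z}{dw}\right|dS=\int_{K_j^+}|\nabla G_z|\,dS\leq C\qquad\text{for all }z\in\Omega_j.
\end{equation}

(1) Put $\zeta=\zeta_0$ and write $\theta=H\,d\bar\zeta$. For $a=\zeta(z)$, the integral in Theorem \ref{carleson} equals $\int|\theta|\,|d\zeta_z/dw|\,dS$. This is at most $C\sup|\theta|$ by \eqref{grad}. We get a solution $b$ whose boundary values are at most $C\sup|\theta|$. The Cauchy-Pompeiu formula at the origin of the coordinate $\zeta_z$ gives
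$$|b(z)|\leq C\sup|\theta|+\frac1\pi\int_{K_j^+}|\theta|\left|\frac{1}{\zeta_z}\frac{d\zeta_z}{dw}\right|dS,$$
and we apply \eqref{grad} again.

(2) Let $B_j=\prod_{\sigma\in\Sigma\cap\Omega_j}\zeta_\sigma$. We must bound $\sum_\sigma G_\sigma(y)$ for $y\in K_j^+$. At most one $\sigma$ satisfies $y\in B(\sigma,t_0)$, and its term is bounded by \eqref{far} because $d(y,\sigma)\geq7$. Let $\Sigma'$ consist of the other points of $\Sigma\cap\Omega_j$. The function
$$W=\varrho-100j-150+\sum_{\sigma\in\Sigma'}v_\sigma$$
is negative on $\Omega_j$, so \eqref{poles} and the Riesz formula give $W\leq-\sum_{\sigma\in\Sigma'}G_\sigma$. Since $v_\sigma(y)=0$ for $\sigma\in\Sigma'$, we conclude that $\sum_{\sigma\in\Sigma'}G_\sigma(y)\leq-W(y)\leq183$.
\end{proof}

\section{Proof of Theorem \ref{main} and a vanishing theorem}\label{s5}

Set $\eta=(2e^4C_1^2)^{-1}$ and fix $n_0$ as in Lemma \ref{quant}. Both are absolute constants. We write $T(\varphi,r)$ and $T(u,r)$ for the characteristic functions relative to a point of $E$ and of $\PP^1$. The hyperbolic area of $\{|z|<t\}$ is $4\pi t^2/(1-t^2)$, so \eqref{hyp} gives
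\begin{equation}\label{Tphi}
T(\varphi,r)\leq CR^2\lambda(r)+O(1).
\end{equation}
Here and in the rest of this section, $C$ denotes constants independent of $R$.

\begin{proposition}\label{func}
There is a meromorphic function $u$ on $\D$, with $u(0)\neq0,\infty$, such that
\begin{enumerate}
\item the zeros and poles of $u$ are simple and lie in $\varphi^{-1}(0)$;
\item $u=1$ on $\Sigma$;
\item $T(u,r)\leq CR^2\lambda(r)+O(1)$;
\item the Taylor coefficients of $u'/u$ have infinite transcendence degree over those of $dw/dz$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $k_j=\lfloor e^{j/(C_0R)}\rfloor$. On $K_j^+$ we have $\varrho\geq j$, so $1-|z|\leq2e^{-j/(C_0R)}$ by \eqref{hyp}. Hence there is $j_0$ such that
\begin{equation}\label{power}
|z|^{k_j}\geq e^{-4}\qquad\text{on }K_j^+\text{ for all }j\geq j_0.
\end{equation}
Separating the indices with $j\leq C_0R\lambda(r)$ from the others, we also see that
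\begin{equation}\label{sum}
\sum_{j\geq j_0}r^{k_j}\leq C_0R\,\lambda(r)+O(1).
\end{equation}

We construct smooth forms $\theta_j$ supported in $K_j$ with $|\theta_j|\leq1$, starting from $\theta_{j_0}=0$. Given $\theta_j$, let $U_j$ be the function provided by Lemma \ref{quant}. The form $\theta_j+\db\log U_j$ is supported in $K_j^+$ and has norm at most $\eta$. By Lemma \ref{solve} and \eqref{power}, there is $b_j$ on $\Omega_j$ with
$$\db b_j=\frac{\theta_j+\db\log U_j}{z^{k_j}B_j},\qquad|b_j|\leq e^4C_1^2\eta=\frac12.$$
Take a complex number $\epsilon_j$ with $|\epsilon_j|\leq1/2$, to be specified below, and put
$$s_j=z^{k_j}B_j\,(b_j+\epsilon_j),\qquad\theta_{j+1}=-s_j\,\db\chi_{j+1}.$$
Then $s_j$ vanishes on $\Sigma\cap\Omega_j$ and $|s_j|\leq|z|^{k_j}$. By Lemma \ref{cutoff}, the form $\theta_{j+1}$ is supported in $K_{j+1}$ and has norm at most $1$, so the construction continues.

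The function $\chi_{j+1}$ has compact support in $\Omega_j$ and equals $1$ on $K_j^+$. Thus $V_j=U_j\exp(-\chi_{j+1}s_j)$ is admissible on $\D$, equals $1$ on $\Sigma$, and satisfies
$$\db\log V_j=\db\log U_j-(\theta_j+\db\log U_j)-s_j\,\db\chi_{j+1}=\theta_{j+1}-\theta_j.$$
Consequently $V_{j_0}\cdots V_j$ is meromorphic outside $K_{j+1}$. On a given compact set, for all large $j$ we have $V_j=e^{-s_j}$ with $s_j$ holomorphic. By \eqref{sum} the product
$$u=\prod_{j\geq j_0}V_j$$
converges to a meromorphic function, whose zeros and poles are those of the $U_j$. Since the sets $K_j^+$ are disjoint, we obtain (1) and (2).

At each point at most one $U_j$ differs from $1$. By Lemma \ref{quant}(4) and \eqref{sum}, on $|z|=r$ we have
$$\log^+|u|\leq C_\eta\log^+\frac1{\mathrm{dist}(n_0w,\Lambda)}+C_0R\,\lambda(r)+O(1).$$
Up to $O(1)$, the mean of the first term is $C_\eta$ times the proximity function of $\varphi$ to $0$. The poles of $u$ are simple and lie in $\varphi^{-1}(0)$. So (3) follows from the first main theorem for $\varphi$ and \eqref{Tphi}.

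Near the origin all the $s_j$ are holomorphic and $u=\exp(-\sum s_j)$. For all large $j$ we have $k_{j+1}>k_j$. For such $j$, the coefficient of $z^{k_j}$ in $\sum_is_i$ is $\epsilon_jB_j(0)$ plus a number that is determined before $\epsilon_j$ is chosen. Since $B_j(0)\neq0$, we can make this coefficient transcendental over the countable field generated by the earlier such coefficients and by the Taylor coefficients of $dw/dz$. This gives (4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f\colon\D\to X$ be the lift of $(\varphi,u)$. Lemma \ref{generic}, applied to the invariant forms of $E\times\C^\times$, shows that $(\varphi,u)$ is nondegenerate. Hence so is $f$.

Let $z_0$ be a zero of $u$ and let $x$ be a local coordinate on $E$ at $0$. As the zero is simple and $\varphi(z_0)=0$, the function $(x\circ\varphi)/u$ is holomorphic at $z_0$. So $f(z_0)$ lies in the chart of the blow-up with coordinates $(u,x/u)$, and this chart does not meet the strict transform of $\{u=0\}$. The same argument applies at the poles. Therefore $f$ omits $D$.

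Let $F_0,F_\infty,F_1$ be the exceptional curves over $(0,0)$, $(0,\infty)$ and $(1/2,1)$. Since $E\times\{0,\infty\}$ is an anticanonical divisor,
$$K_X+D\sim(F_0+F_\infty+F_1)-(F_0+F_\infty)=F_1.$$
We have $f(\Sigma)\subseteq F_1$, so the first inequality in \eqref{growth} follows from Lemma \ref{count} and the first main theorem. The second follows from \eqref{compare}, \eqref{Tphi} and Proposition \ref{func}(3).

Finally, let $c,C$ be the constants in \eqref{growth}, and for small $\epsilon$ take $R=c/(2C\epsilon)$. Then
$$T_{K_X+D}(f,r)-\epsilon\,T_A(f,r)\geq\frac{c^2}{4C\epsilon}\,\lambda(r)-O(1),$$
so we can take $c'=c^2/(5C)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{vanish}]
Put $L=aA-\ell(K_X+D)$ and suppose that there is a nonzero section $\omega$. Near any point of $X$ we can choose $y_1,y_2\in\C(X)$, each a unit or a local equation of $D$, such that $dy_1/y_1$ and $dy_2/y_2$ form a basis of $\Omega^1_X(\log D)$. There $\omega$ is a polynomial of weighted degree $d$ in the $d_jy_i/y_i$, of weight $j$, whose coefficients are regular sections of $\mathcal{O}(L)$. Cover $X$ by finitely many compact sets contained in such neighbourhoods.

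Let $f$ be as in \eqref{growth}. Then $s=f^*\omega/(dz)^d$ is a section of $f^*\mathcal{O}(L)$. It is holomorphic because $f$ omits $D$, and nonzero because $f$ is nondegenerate. Each $y_i\circ f$ has characteristic $O(\lambda(r))$. By Theorem \ref{logder}, there is a sequence $r\to1$ with $\log\|s\|\leq3d\,\lambda(r)+O(1)$ on $|z|=r$. Jensen's formula gives $-T_L(f,r)\leq3d\,\lambda(r)+O(1)$ along this sequence. Hence
$$\ell cR\leq aCR^2+3d$$
for all $R\geq R_0$, where $R_0$ is the threshold in Theorem \ref{main}. If $c\ell/(2Ca)\geq R_0$, we take this value for $R$ and obtain $c^2\ell^2\leq12Cad$. Otherwise $\ell<2CR_0a/c$. In both cases $\ell^2\leq C'a(a+d)$ for a constant $C'$ depending only on $c$, $C$ and $R_0$.
\end{proof}

\section{Discs in abelian surfaces and the proof of Theorem \ref{ab}}\label{s6}

On an abelian surface the discrete choice is simply that of a nearby period. We allow the prescribed value to depend on the derivative, as this will be needed in Section \ref{s7}.

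\begin{proposition}\label{round}
Let $J=\C^2/\Lambda_J$ be an abelian surface, let $H$ be ample on $J$, and let $\pi\colon\C^2\to J$ be the projection. There is a constant $C$ with the following property. For every integer $\mu\geq2$ and every map of sets $P\colon\C^2\to J$, there are a holomorphic map $g\colon\D\to\C^2$ and a discrete set $\Sigma\subseteq\D$ such that $\pi\circ g$ is nondegenerate, $\pi(g(\sigma))=P(g'(\sigma))$ for all $\sigma\in\Sigma$, and
$$N(\Sigma,r)\geq\mu\,\lambda(r)-O(1),\qquad T_H(\pi\circ g,r)\leq e^{C\mu}\lambda(r)+O(1).$$
\end{proposition}

\begin{proof}
Here $C$ denotes constants depending only on $\Lambda_J$ and $H$, and $\|\cdot\|$ is the norm of the Hardy space $\mathcal{H}$ of $\C^2$-valued power series with square summable coefficients. For $k\geq0$ put
$$a=e^{-\mu},\qquad n_k=\mu2^k,\qquad r_k=e^{-2^{-k}},\qquad\Sigma_k=\{z:z^{n_k}=a\}\subseteq\{|z|=r_k\},$$
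and let $\Sigma=\bigcup_k\Sigma_k$. Then
$$N(\Sigma,r)=\sum_{r_k<r}\mu\big(1-2^k\log(1/r)\big)=\frac{\mu}{\log2}\,\lambda(r)+O(1).$$

Consider the finite Blaschke products
$$b_k=\frac{z^{n_k}-a}{1-az^{n_k}},\qquad B_k=z^k\prod_{j<k}b_j^2.$$
Let $j<k$ and $|z|=r_k$. Then $x=|z|^{n_j}=\exp(-\mu2^{j-k})$ satisfies $x\geq\sqrt a\geq2a$, and so
$$|b_j(z)|\geq\frac{x-a}{1-ax}\geq x^3.$$
It follows that $|B_k|\geq e^{-7\mu}$ on $\Sigma_k$. Also $|B_k'|\leq1/(1-r_k)\leq n_k$ there.

We construct $g=\sum_{k\geq0}B_kp_k$ inductively. Let $g_k=\sum_{j<k}B_jp_j$. For $\sigma\in\Sigma_k$ choose $v_\sigma$ in a fixed bounded fundamental domain of $\Lambda_J$ with $\pi(g_k(\sigma)+v_\sigma)=P(g_k'(\sigma))$. We want $B_kp_k$ to have value $v_\sigma$ and derivative $0$ at $\sigma$. This prescribes $p_k(\sigma)$ and $p_k'(\sigma)$, with
$$|p_k(\sigma)|\leq e^{C\mu},\qquad|p_k'(\sigma)|\leq n_ke^{C\mu}.$$

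If $q$ is a polynomial of degree less than $n_k$, then by the discrete Parseval identity the mean of $|q|^2$ over $\Sigma_k$ lies between $a^2\|q\|^2$ and $\|q\|^2$. Let $q_0$ be the polynomial of degree less than $n_k$ with the prescribed values. Then $\|q_0\|\leq e^{C\mu}$ and $\|q_0'\|\leq n_ke^{C\mu}$. Choose $q_1$ of degree less than $n_k$ so that $q=q_0+(z^{n_k}-a)q_1$ also has the prescribed derivatives. The derivative of $z^{n_k}-a$ has modulus at least $n_ka$ on $\Sigma_k$, so $\|q_1\|$ and $\|q\|$ are at most $e^{C\mu}$. Let $q^\perp$ be the orthogonal projection of $q$ onto the orthogonal complement of $b_k^2\mathcal{H}$, and set
$$p_k=q^\perp+\epsilon_kb_k^2,\qquad\text{with }\epsilon_k\in\C^2,\ |\epsilon_k|\leq1.$$
Then $p_k$ has the prescribed values and derivatives, $\|p_k\|\leq e^{C\mu}$, and $p_k$ is orthogonal to $zb_k^2\mathcal{H}$. Hence $B_kp_k$ is orthogonal to $B_{k+1}\mathcal{H}$, and the terms of the series $g$ are pairwise orthogonal.

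For $|z|\leq r_k$ and $j\geq k$ we have $|b_j(z)|\leq2a\leq1/2$, and thus $|B_j(z)|\leq4^{k-j}$. So the series converges locally uniformly, and for $r\leq r_k$ the quadratic mean of $g$ on $|z|=r$ is at most
$$\|g_k\|+\sum_{j\geq k}4^{k-j}\|p_j\|\leq(\sqrt k+2)\,e^{C\mu}.$$
The least $k$ with $r\leq r_k$ is $\lambda(r)/\log2+O(1)$. Writing $g=\sum\gamma_nz^n$, we have for Euclidean area
$$\int_0^r\frac{dt}t\int_{|z|<t}|g'|^2\,dS=\frac\pi2\sum_{n\geq1}|\gamma_n|^2r^{2n}.$$
As $c_1(H)$ is represented by a constant form, the bound for $T_H$ follows.

All terms with $j>k$ vanish to order two on $\Sigma_k$, so $\pi(g(\sigma))=P(g'(\sigma))$ on $\Sigma$. These terms are also divisible by $z^{k+1}$. Hence $\gamma_k$ is a nonzero multiple of $\epsilon_k$ plus a vector determined before $\epsilon_k$ is chosen. We can therefore make the coordinates of all the $\gamma_k$ algebraically independent over $\mathbb{Q}$. Then $\pi\circ g$ is nondegenerate by Lemma \ref{generic}.
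\end{proof}

\begin{proof}[Proof of Theorem \ref{ab}]
Apply Proposition \ref{round} with $P$ constant, equal to the centre of the blow-up, and let $f$ be the lift of $\pi\circ g$. The exceptional curve is a canonical divisor and contains $f(\Sigma)$, so $T_{K_X}(f,r)\geq\mu\lambda(r)-O(1)$. By \eqref{compare}, after enlarging $C$ we have $T_A(f,r)\leq e^{C\mu}\lambda(r)+O(1)$. With $\mu=\lfloor C^{-1}\log(1/\epsilon)\rfloor$ we obtain
$$T_{K_X}(f,r)-\epsilon\,T_A(f,r)\geq(\mu-1)\lambda(r)-O(1),$$
which gives the result for $\epsilon$ small.
\end{proof}

\section{Vojta's conjecture on the disc for quadratic families of lines}\label{s7}

We use the classical fact that the double plane branched along six tangents to a conic is a Kummer surface.

\begin{proof}[Proof of Theorem \ref{lines}]
Identify $\PP^2$ with $\mathrm{Sym}^2\PP^1$ so that the conic is the diagonal. Then $L_j=t_j+\PP^1$ for distinct points $t_j\in\PP^1$. Let $M\to\PP^1$ be the double cover branched at $t_1,\ldots,t_6$. It has genus two. Let $w_1,\ldots,w_6$ be its Weierstrass points and let $J$ be its Jacobian. The map
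$$\mathrm{Sym}^2M\to J,\qquad x+y\mapsto[x+y-K_M]$$
is the blow-up of the origin. The finite morphism $\nu\colon\mathrm{Sym}^2M\to\PP^2$ satisfies $\nu^*L_j=2(w_j+M)$ for $j\leq6$. Let $\Theta_j\subseteq J$ be the image of $w_j+M$, which is a smooth curve.

The tangent direction of $\Theta_j$ at $[w_j+y-K_M]$ is the image of $y$ under the canonical map $M\to\PP^1$, and this map is surjective. Moreover, $[w_j+y-K_M]=0$ only for $y=w_j$. So for each $v\in\C^2$ we can choose $j\in\{1,2\}$ and a point $P(v)\in\Theta_j\setminus\{0\}$ at which $v$ is tangent to $\Theta_j$.

Apply Proposition \ref{round} with this map $P$. Lift $\pi\circ g$ to $\mathrm{Sym}^2M$ and compose with $\nu$ to obtain $f\colon\D\to\PP^2$. It is nondegenerate because $\nu$ is finite and surjective. By \eqref{compare}, after enlarging $C$ we have $T_{\mathcal{O}(1)}(f,r)\leq e^{C\mu}\lambda(r)+O(1)$.

For $j\leq6$ all the multiplicities of $f^*L_j$ are even. At each point of $\Sigma$, one of $f^*L_1$ and $f^*L_2$ has multiplicity at least four. By the first main theorem,
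\begin{align*}
\sum_{j=1}^qN^{(1)}(L_j,f,r)&\leq\frac12\sum_{j=1}^6N(L_j,f,r)-N(\Sigma,r)+\sum_{j=7}^qN(L_j,f,r)\\
&\leq(q-3)\,T_{\mathcal{O}(1)}(f,r)-\mu\,\lambda(r)+O(1).
\end{align*}
We conclude by taking $\mu=\lfloor C^{-1}\log(1/\epsilon)\rfloor$, as in the proof of Theorem \ref{ab}.
\end{proof}

\end{document}
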